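# A short proof of bipodality above the Erdős–Rényi curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon, Radin, Ren and Sadun proved that, for all but finitely many edge densities, the entropy-maximizing graphon with slightly more copies of a graph $H$ than the Erdős–Rényi graphon is unique and bipodal, with analytic parameters. We give a short, self-contained proof that treats all $H$ at once. Its main tool is an exact entropy inequality for block averages, which replaces both the multipodality theorem for star models and the Euler–Lagrange analysis of graphons. We also correct the stated limit of the density inside the small block.

## 1. Introduction

Fix a simple graph $H=(V,E)$ with $\ell$ edges and vertex degrees $k_v$, at least one of which is $\ge2$. It is *$k$-starlike* if every degree is $1$ or $k$.

A *graphon* is a symmetric measurable function $g:[0,1]^2\to[0,1]$. We identify graphons that differ by a measure-preserving relabeling or on a null set. Put $I(u)=u\log u+(1-u)\log(1-u)$. The degree function, $H$-density and entropy of $g$ are
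$$
d_g(x)=\int g(x,y)\,dy,\qquad t(g)=\int\prod_{vw\in E}g(x_v,x_w)\,d\mathbf x,\qquad s(g)=-\frac12\iint I(g).
$$
Its edge density is $\int d_g$. It is *bipodal* with parameters $(c,p_{11},p_{12},p_{22})$ if it equals $p_{11}$ on $[0,c]^2$, $p_{22}$ on $(c,1]^2$, and $p_{12}$ elsewhere.

For $\epsilon\in(0,1)$ and $u\in[0,1]$, let $h(u)=\sum_v\epsilon^{\ell-k_v}u^{k_v}$ and
$$
\begin{aligned}
J(u)&=I(u)-I(\epsilon)-I'(\epsilon)(u-\epsilon),\\
D(u)&=h(u)-h(\epsilon)-h'(\epsilon)(u-\epsilon).
\end{aligned}
$$
Both have a zero of order exactly two at $\epsilon$ and are positive elsewhere. Set $\rho=J/D$ and $\beta=\min_{[0,1]}\rho$. We usually suppress the dependence on $\epsilon$.

**Theorem.** *There is a finite set $B_H\subset(0,1)$, equal to $\{(k-1)/k\}$ when $H$ is $k$-starlike, and an open set*
$$
\Omega=\{(\epsilon,\tau):\ \epsilon\in(0,1)\setminus B_H,\ \ \epsilon^\ell<\tau<\tau_0(\epsilon)\},\qquad \tau_0(\epsilon)>\epsilon^\ell,
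$$
*with the following properties.*

1. *For $(\epsilon,\tau)\in\Omega$, there is a unique entropy maximizer among graphons with edge density $\epsilon$ and $H$-density $\tau$. It is bipodal.*
2. *Its parameters are analytic on $\Omega$.*
3. *For $\epsilon\notin B_H$, the function $\rho$ has a unique minimizer $\zeta$, and $\zeta\ne\epsilon$. As $\delta=\tau-\epsilon^\ell\searrow0$,*
$$
c=\frac{\delta}{D(\zeta)}+O(\delta^2),\qquad p_{22}\to\epsilon,\qquad p_{12}\to\zeta,\qquad p_{11}\to a_0,
$$
*where, with $r=\zeta/\epsilon$,*
$$
I'(a_0)=2I'(\zeta)-I'(\epsilon)+2\beta\epsilon^{\ell-1}\sum_{vw\in E}(r^{k_v-1}-1)(r^{k_w-1}-1).\tag{1}
$$

### Relation to the original statement

This is Theorems 1.1 and 1.2 of Kenyon, Radin, Ren and Sadun [1], with one necessary correction. In their notation, $S_0=-I/2$ and $\psi=-\rho$. For $k$-starlike $H$, their $\psi_k(\epsilon,\cdot)$ is a negative multiple of $\rho$, so $\zeta$ is their $\zeta_k(\epsilon)$.

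The correction concerns $p_{11}$. The arXiv version of [1] asserts (1) without the sum. Every term of that sum is nonnegative, and vanishes exactly when the edge has an endpoint of degree one. So the relation stated there holds for star forests and fails for every other $H$.

For the triangle, $\zeta=1-\epsilon$ and (1) becomes $I'(a_0)=(1-2/\epsilon)I'(\epsilon)$. This agrees with the value later found by Neeman, Radin and Sadun [3].

### Previous proofs and what is new

The only proof of the general theorem that I know is the one in [1]. The paper [3] sharpens its expansions for triangles and odd cycles. Lim, Im, Kim, Nam and Yang [4] use the theorem as an input for the upper-tail problem and extend its parametrization.

The proof in [1] starts from the theorem of [2] that maximizers in star models are multipodal. It then treats stars, starlike graphs, combinations of stars and general graphs in turn. Passing beyond stars requires Euler–Lagrange equations in the space of graphons and a bootstrap to pointwise estimates.

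The present proof needs no multipodality, no infinite-dimensional multipliers, no pointwise estimates on the maximizer and no reduction to stars. It also proves that maximizers exist. It uses only Jensen's inequality, Cauchy–Schwarz and finite-dimensional calculus. There are two new ingredients.

- **Inequality (4)** bounds the entropy gained by block averaging in terms of the degree function alone, with no error term. One application locates the two blocks. A second shows that the maximizer is constant on them.
- **A zero count and a monotonicity property** in the variable $u/\epsilon$ control the exceptional set.

Three ideas are retained from [1]: expanding $t$ into star terms, averaging and then adjusting the block size (also used in [3]), and applying the implicit function theorem at $c=0$. No result from these papers is assumed.

### Good densities

By Taylor's formula, with $u_\xi=\epsilon+\xi(u-\epsilon)$,
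$$
\rho(u)=\frac{\int_0^1(1-\xi)I''(u_\xi)\,d\xi}{\int_0^1(1-\xi)h''(u_\xi)\,d\xi},\qquad I''(u)=\frac1{u(1-u)}.\tag{2}
$$
As a function of $(\epsilon,u)$, the ratio $\rho=J/D$ is therefore analytic on $(0,1)^2$, and it is positive and continuous on $(0,1)\times[0,1]$. Like $J'$, its derivative $\rho'$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$. Hence all its minimizers are interior.

Call $\epsilon$ **good** if $\rho$ has a unique minimizer $\zeta$, with $\rho''(\zeta)>0$ and $\zeta\ne\epsilon$. Sections 2 and 3 prove the theorem at good densities. Section 4 shows that all densities outside a finite set $B_H$ are good.

## 2. The averaging lemma

Define the *cost* $C(g)=\iint J(g)\ge0$. At edge density $\epsilon$ we have $C(g)=-2s(g)-I(\epsilon)$, so maximizing entropy means minimizing cost. Write $\|\cdot\|$ for the $L^2$ norm.

**Lemma.** *Let $g$ have edge density $\epsilon$, and let $A\subset[0,1]$ have measure $c\le1/2$. Let $b$ be obtained by averaging $g$ over each of the four blocks determined by $A$ and $A^c$. (If $A=\emptyset$, then $b\equiv\epsilon$.) Put $f=g-b$, $\Delta C=C(g)-C(b)$ and $\Delta t=t(g)-t(b)$. Then*
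$$
\Delta C\ge2\|f\|^2,\tag{3}
$$
$$
\Delta C\ge2\int\big(J(d_g)-J(d_b)\big),\tag{4}
$$
$$
\Delta t=\int\big(D(d_g)-D(d_b)\big)+O\big((\sqrt c+\|f\|)\,\|f\|^2\big).\tag{5}
$$
*The implied constant depends only on $H$.*

**Proof.** On each of $A$ and $A^c$, the function $d_b$ is the average of $d_g$. In particular, affine terms cancel in (4) and (5), so we may replace $J$ by $I$ and $D$ by $h$.

*Proof of (3).* Since $J''\ge4$, the function $J(u)-2u^2$ is convex. Apply Jensen's inequality on each block, and use $\|g\|^2-\|b\|^2=\|f\|^2$.

*Proof of (4).* The block average of $d_g(x)d_g(y)$ is $d_b(x)d_b(y)$. The function $(u,z)\mapsto u\log(u/z)$ is jointly convex, so Jensen's inequality on each block gives
$$
\iint g\log\frac{g(x,y)}{d_g(x)d_g(y)}\ \ge\ \iint b\log\frac{b(x,y)}{d_b(x)d_b(y)}.
$$
Where a denominator vanishes, so does the numerator almost everywhere, and the integrand is read as $0$. The left side equals $\iint g\log g-2\int d_g\log d_g$, and similarly on the right. Adding the same inequality for $1-g$ gives (4).

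*Proof of (5).* Expand $\Delta t=\sum_{\emptyset\ne S\subseteq E}t_S$, where $t_S$ has a factor $f$ on each edge of $S$ and a factor $b$ on every other edge. All factors have absolute value at most $1$. Let $L$ be the integral operator with kernel $|f|$. Its operator norm is at most its Hilbert–Schmidt norm, which is $\|f\|\le1$. There are three cases.

- *Some component of $S$ is a single edge.* Then $t_S=0$, since $f$ has mean zero on each block and $b$ is constant on each block.

- *$S$ has no such component and is not a star.* Then $S$ contains a triangle, a three-edge path, or two vertex-disjoint two-edge paths. So $|t_S|$ is at most $\operatorname{tr}L^3$, $\langle1,L^31\rangle$ or $\langle1,L^21\rangle^2$. Each of these is at most $\|f\|^3$.

- *$S$ is a star with centre $v$ and $j\ge2$ edges.* We have $|b(x,y)-d_b(x)|\le c$ for $y\notin A$, and $|b(x,y)-\epsilon|\le2c$ for $x,y\notin A$. So the product of the $b$-factors is
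$$
\epsilon^{\ell-k_v}d_b(x_v)^{k_v-j}+O\Big(c+\sum_{w\ne v}1_A(x_w)\Big).
$$
To bound the contribution of each error term, keep just two $f$-factors, including the one on $vw$ if $vw\in S$. This gives $c\langle1,L^21\rangle$ or $\langle1_A,L^21\rangle$, both at most $\sqrt c\,\|f\|^2$. Hence
$$
t_S=\epsilon^{\ell-k_v}\int d_b^{\,k_v-j}(d_g-d_b)^j+O(\sqrt c\,\|f\|^2).
$$

There are $\binom{k_v}{j}$ stars with centre $v$ and $j$ edges, and the last integral vanishes for $j=1$. By the binomial theorem, the main terms sum to $\int(h(d_g)-h(d_b))$. ∎

Inequality (4) is an instance of the data-processing inequality [5, Chapter 2]. Choose two uniform points and join them with probability $g$. Then $C(g)-2\int J(d_g)$ is their mutual information given whether they are joined. Remembering only their blocks cannot increase it.

## 3. The maximizer at a good density

Fix a good $\epsilon_0$, and write $\rho_0,\zeta_0,\beta_0$ for its data. Let $\tau=\epsilon^\ell+\delta$ with $\delta>0$. Throughout this section $(\epsilon,\delta)$ is sufficiently close to $(\epsilon_0,0)$, and asymptotic notation refers to that limit.

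### Step 1. Bipodal competitors

The bipodal graphon with parameters $(c,a,p,q)$ has edge density $\epsilon$ when
$$
q=\frac{\epsilon-c^2a-2c(1-c)p}{(1-c)^2}.
$$
Its cost and its excess $H$-density are then
$$
\begin{aligned}
C(c,a,p)&=c^2J(a)+2c(1-c)J(p)+(1-c)^2J(q),\\
T(c,a,p)&=\sum_{W\subseteq V}c^{|W|}(1-c)^{|V\setminus W|}\,a^{e(W)}p^{e(W,V\setminus W)}q^{e(V\setminus W)}-\epsilon^\ell,
\end{aligned}
$$
where $e$ counts the edges of $H$ inside a set or between two sets. These formulas also make sense for small negative $c$. Subscripts $c,a,p$ will denote partial derivatives.

At $c=0$ we have $q=\epsilon$ and $q_c=-2(p-\epsilon)$. Since $h'(\epsilon)=2\ell\epsilon^{\ell-1}$, it follows that
$$
C=T=0,\qquad C_c=2J(p),\qquad T_c=D(p)\qquad\text{at }c=0.\tag{6}
$$

Fix $\sigma\in(0,1/2)$ so small that $T_c>0$ and $\epsilon,p,q\in(0,1)$ on the compact box
$$
|\epsilon-\epsilon_0|,\ |c|,\ |p-\zeta_0|\le\sigma,\qquad 0\le a\le1.
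$$
The ratio $\lambda=C_c/T_c$ is continuous on the box and equals $2\rho(p)$ at $c=0$. So if $c,c'\to0$ and $p\to\zeta_0$, Cauchy's mean value theorem gives, uniformly in $a$,
$$
C(c',a,p)-C(c,a,p)=(2\beta_0+o(1))\big(T(c',a,p)-T(c,a,p)\big).\tag{7}
$$
Thus changing the block size costs about $2\beta_0$ per unit of $H$-density.

For every $(a,p)$ in the box, the equation $T=\delta$ has a unique solution $c=\hat c(a,p)$ in the box. It is positive, smooth in $(a,p)$, and $O(\delta)$. The continuous function
$$
G(a,p)=C(\hat c(a,p),a,p)
$$
attains a minimum $m$. Taking $p=\zeta_0$, $c=0$ and $c'=\hat c$ in (7) shows that $m\le(2\beta_0+o(1))\delta$.

Call a graphon $g$ a *contender* if it has densities $(\epsilon,\tau)$ and $C(g)\le m$. Contenders exist. We show that there is only one, which is then the unique entropy maximizer. All estimates below are uniform over contenders.

### Step 2. Locating the blocks

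Let $g$ be a contender, and apply the Lemma with $A=\emptyset$. By (3), $\|g-\epsilon\|^2=O(\delta)$. Then (5) and (4) give
$$
\int D(d_g)=\delta+o(\delta),\qquad \int J(d_g)\le\beta_0\delta+o(\delta).
$$
Since $J=\rho D$ and $\rho\to\rho_0$ uniformly, we get $\int(\rho_0(d_g)-\beta_0)D(d_g)\le o(\delta)$. The continuous function $\rho_0-\beta_0$ is positive except at $\zeta_0$. Hence, for every fixed neighbourhood $N$ of $\zeta_0$,
$$
\int_{\{d_g\notin N\}}D(d_g)=o(\delta).\tag{8}
$$

Cut $[0,1]$ at the midpoint of $z_1=\zeta_0$ and $z_2=\epsilon_0$, forming intervals $U_1\ni z_1$ and $U_2\ni z_2$. Let
$$
A=\{x:d_g(x)\in U_1\},\qquad c=|A|.
$$
By (8), $\int_AD(d_g)=\delta+o(\delta)$. On $U_1$, the function $D$ is bounded above and below by positive constants. So $c$ has exact order $\delta$, and (8) shows that $d_g\in N$ on all but a fraction $o(1)$ of $A$.

Let $b$ be the block average of $g$ for this $A$. It follows that
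$$
d_b\to z_1\ \text{ on }A,\qquad d_b\to z_2\ \text{ on }A^c,\tag{9}
$$
the second because $c\to0$. After relabeling, $b$ is bipodal with parameters $(c,a,p,q)$. We have $p=d_b|_A+O(c)\to\zeta_0$, so these parameters lie in the box.

### Step 3. Every contender is bipodal

*Claim.* Let $i\in\{1,2\}$. If $(\epsilon,\mu,z)$ is close enough to $(\epsilon_0,\beta_0,z_i)$, then $F=J-\mu D$ lies above its tangent line at $z$ throughout $U_i$.

Indeed, at the limiting parameters $F=(\rho_0-\beta_0)D$. Since $\epsilon_0$ is good, this function is positive on $\overline{U_i}\setminus\{z_i\}$ and satisfies $F(z_i)=F'(z_i)=0<F''(z_i)$. After a small change of parameters, $F$ is still convex on a fixed open interval around $z_i$. On the compact remainder of $\overline{U_i}$, the difference between $F$ and its tangent line is still positive. This proves the claim.

Fix $\mu>\beta_0$ close enough to $\beta_0$ for the claim to apply. By (9), we may take $z$ to be the value of $d_b$ on $A$ or on $A^c$. Integrating the tangent inequalities over these sets gives $\int F(d_g)\ge\int F(d_b)$.

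Now apply the Lemma with this $A$. We have $c\to0$ and $2\|f\|^2\le\Delta C\le m\to0$. By (4), the inequality just proved, and (5),
$$
\Delta C\ \ge\ 2\int\big(J(d_g)-J(d_b)\big)\ \ge\ 2\mu\int\big(D(d_g)-D(d_b)\big)\ \ge\ 2\mu\,\Delta t-o(1)\,\Delta C.\tag{10}
$$
Thus fluctuations inside the blocks cost at least about $2\mu$ per unit of $H$-density, which is more than changing the block size costs.

To finish, restore the $H$-density of $b$ by changing $c$ to $\hat c(a,p)$. This changes $T$ by $\Delta t$. Since $C(g)\le m\le G(a,p)$, formulas (7) and (10) give
$$
\Delta C\ \le\ G(a,p)-C(b)\ =\ (2\beta_0+o(1))\,\Delta t\ \le\ \Big(\frac{\beta_0}{\mu}+o(1)\Big)\Delta C.
$$
As $\beta_0<\mu$, this forces $\Delta C=0$, and so $g=b$ by (3). In particular, $c=\hat c(a,p)$ and $(a,p)$ minimizes $G$.

### Step 4. Uniqueness and analyticity

For $0<a<1$, implicit differentiation gives $G_p=cX$ and $G_a=c^2Y$ at $c=\hat c(a,p)$, where
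$$
X=\frac{C_p-\lambda T_p}{c},\qquad Y=\frac{C_a-\lambda T_a}{c^2}=J'(a)-J'(q)-\lambda\frac{T_a}{c^2}.
$$
Both extend analytically across $c=0$. For $X$ this follows from (6). For $Y$, note that $q_a=-c^2/(1-c)^2$ and that $a$ appears explicitly in $T$ only when $|W|\ge2$. So $T_a/c^2$ is analytic on the whole box, and at $c=0$ it equals
$$
Q(p)=\epsilon^{\ell-1}\sum_{vw\in E}\big((p/\epsilon)^{k_v+k_w-2}-1\big).
$$
Together with (6), this gives
$$
T=0,\qquad X=2D(p)\rho'(p),\qquad Y=J'(a)-2\rho(p)Q(p)\qquad\text{at }c=0.\tag{11}
$$

The function $Y-J'(a)$ is continuous on the box, while $J'$ increases from $-\infty$ to $+\infty$ on $(0,1)$. So $G$ has no minimum at $a=0$ or $a=1$. A contender also has $p\to\zeta_0$, so its pair $(a,p)$ is an interior minimum of $G$. Its parameters therefore satisfy
$$
T=\delta,\qquad X=0,\qquad Y=0.\tag{12}
$$
The last equation shows that $a\to a_0$, where $a_0\in(0,1)$ solves $J'(a_0)=2\beta_0Q(\zeta_0)$ at $\epsilon=\epsilon_0$.

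At $(\epsilon,\delta)=(\epsilon_0,0)$, the point $(c,p,a)=(0,\zeta_0,a_0)$ solves (12). By (6) and (11), the Jacobian there is
$$
\frac{\partial(T,X,Y)}{\partial(c,p,a)}=
\begin{pmatrix}
D(\zeta_0)&0&0\\
\ast&2D(\zeta_0)\rho_0''(\zeta_0)&0\\
\ast&\ast&I''(a_0)
\end{pmatrix},
$$
which is invertible. By the analytic implicit function theorem, (12) has exactly one solution near this point, and that solution is analytic in $(\epsilon,\delta)$ near $(\epsilon_0,0)$. The parameters of every contender tend to this point. Hence the contender is unique and its parameters are analytic.

Now take $\epsilon=\epsilon_0$. The limits of $p_{11},p_{12},p_{22}$ have been found, and the expansion of $c$ follows from (6) and analyticity. Since $\rho'(\zeta)=0$,
$$
J'(\zeta)=\beta D'(\zeta)=\beta\epsilon^{\ell-1}\sum_{vw\in E}\big(r^{k_v-1}+r^{k_w-1}-2\big),\qquad r=\zeta/\epsilon.
$$
Subtracting twice this from $J'(a_0)=2\beta Q(\zeta)$ gives (1).

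## 4. The exceptional set

Use the variable $r=u/\epsilon\in(0,1/\epsilon)$, and put
$$
K(\epsilon,r)=\frac{J(\epsilon r)}{\epsilon},\qquad P(r)=\sum_v\big(r^{k_v}-1-k_v(r-1)\big),\qquad R=\frac KP=\epsilon^{\ell-1}\rho(\epsilon r).
$$
The advantage is that $P$ does not depend on $\epsilon$. Both $K$ and $P$ have a double zero at $r=1$, and
$$
K_{rr}=\frac1{r(1-\epsilon r)}.
$$
In this section, zeros are counted with multiplicity.

If $r=1$ minimizes $R$, then $K_{rrr}/K_{rr}=P'''/P''$ at $r=1$. That is,
$$
\frac1{1-\epsilon}-2=\frac{P'''(1)}{P''(1)}.
$$
This equation has exactly one solution $\epsilon_*\in(0,1)$. For $k$-starlike $H$ the right side is $k-2$, so $\epsilon_*=(k-1)/k$.

Call $\epsilon$ *degenerate* if $R(\epsilon,\cdot)$ has more than one minimizer, or has a minimizer where $R_{rr}=0$. Let $B_H$ consist of $\epsilon_*$ and the degenerate densities. Every density outside $B_H$ is good.

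### Step 1. Starlike graphs, and densities near 0 or 1

Suppose $\epsilon$ is degenerate, and let $\gamma=\min R=\epsilon^{\ell-1}\beta$. The nonnegative analytic function $R-\gamma$ has at least four zeros, so $K-\gamma P=(R-\gamma)P$ has at least six. Its second derivative is
$$
\frac{P''(r)}{1-\epsilon r}\big(\omega(r)-\gamma(1-\epsilon r)\big),\qquad\text{where}\quad\omega(r)=\frac1{rP''(r)}=\frac1{\sum_vk_v(k_v-1)r^{k_v-1}}.
$$
By Rolle's theorem,
$$
\omega'+\epsilon\gamma\ \text{ has at least three zeros in }(0,\infty).\tag{13}
$$

For $k$-starlike $H$, the function $\omega$ is a positive multiple of $r^{1-k}$. Then $\omega''>0$ and (13) is impossible. Hence $B_H=\{(k-1)/k\}$.

For general $H$, the function $-\omega'$ is rational and positive on $(0,\infty)$. It tends to $\infty$ at $0$ and to $0$ at $\infty$. Choose a compact interval $Z\subset(0,\infty)$ containing all the positive zeros of $\omega''$. Then $-\omega'$ takes each positive value outside $-\omega'(Z)$ just once. So (13) confines $\epsilon\gamma$ to a fixed compact subset of $(0,\infty)$.

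As $\epsilon\to0$, we have
$$
\epsilon\gamma\le\epsilon R(\epsilon,1)=\frac{\epsilon}{(1-\epsilon)P''(1)}\to0.
$$
As $\epsilon\to1$, the denominator in (2) stays bounded, while the numerator is at least $\int_0^1\frac{1-\xi}{1-\epsilon+\xi}\,d\xi\to\infty$. So $\epsilon\gamma=\epsilon^\ell\beta\to\infty$. The degenerate densities therefore lie in a compact subset of $(0,1)$.

### Step 2. The minimizers move monotonically

Let $\Phi=\log R$. We claim that
$$
\Phi_{\epsilon r}>0.\tag{14}
$$
Fix $\epsilon$. We have $\Phi_\epsilon=K_\epsilon/K$ and $K_{\epsilon rr}=\theta K_{rr}$, where $\theta(r)=r/(1-\epsilon r)$ satisfies $\theta'>0$. Taylor expansion at $r=1$ gives $\Phi_{\epsilon r}(\epsilon,1)=\theta'(1)/3>0$.

Suppose $\Phi_{\epsilon r}$ vanished at some point, and let $\nu$ be the value of $\Phi_\epsilon$ there. Then $K_\epsilon-\nu K=(\Phi_\epsilon-\nu)K$ would have at least four zeros. Its second derivative $(\theta-\nu)K_{rr}$ would have at least two, contradicting $\theta'>0$. This proves (14).

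We now use the standard monotonicity argument for minimizers (compare [6]). Let $r,r'$ be minimizers for $\epsilon<\epsilon'$, respectively. By (14), $\Phi_r(\epsilon',\cdot)>\Phi_r(\epsilon,\cdot)$ on $(0,1/\epsilon')$, so $r\ne r'$. If $r<r'$, integration gives the contradiction
$$
0\ge\Phi(\epsilon',r')-\Phi(\epsilon',r)>\Phi(\epsilon,r')-\Phi(\epsilon,r)\ge0.
$$
Hence $r>r'$. So if $M_\epsilon$ is the smallest closed interval containing all minimizers of $R(\epsilon,\cdot)$, the intervals $M_\epsilon$ are pairwise disjoint.

### Step 3. Finiteness

Suppose there are infinitely many distinct degenerate densities $\epsilon_n$. By Step 1, we may assume $\epsilon_n\to\bar\epsilon\in(0,1)$. The intervals $M_{\epsilon_n}$ are disjoint and lie in a bounded set, so a subsequence shrinks to a point $\bar r$. By continuity, $\bar\epsilon\bar r$ minimizes $\rho$ at density $\bar\epsilon$. It is therefore interior, and $\Phi_r(\bar\epsilon,\bar r)=0$.

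By (14), the set $\{\Phi_r=0\}$ near $(\bar\epsilon,\bar r)$ is the graph $\epsilon=\eta(r)$ of an analytic function. For large $n$, we have $\eta=\epsilon_n$ at the endpoints of $M_{\epsilon_n}$.

The derivative $\eta'$ vanishes somewhere in each such $M_{\epsilon_n}$. If the interval has positive length, this is Rolle's theorem. If it is a single point, degeneracy gives $\eta'=-\Phi_{rr}/\Phi_{\epsilon r}=0$ there. The zeros of $\eta'$ thus accumulate at $\bar r$, so $\eta$ is constant. This contradicts the distinctness of the $\epsilon_n$. Hence $B_H$ is finite.

### Conclusion of the proof

For each $\epsilon_0\notin B_H$, Section 3 proves the theorem on a rectangle $|\epsilon-\epsilon_0|<\kappa$, $0<\delta<\kappa$, with $\kappa>0$ depending on $\epsilon_0$. Shrink $\kappa$ so that the rectangle avoids $B_H$. In the coordinates $(\epsilon,\tau)$, the union of these rectangles is an open set $\Omega$ of the stated form. The local parametrizations agree on overlaps, because the maximizer is unique and a nonconstant bipodal graphon with $c<1/2$ determines its parameters. ∎

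## References

[1] R. Kenyon, C. Radin, K. Ren and L. Sadun, *Bipodal structure in oversaturated random graphs*, Int. Math. Res. Not. (2018), 1009–1044. Statements and numbering here refer to arXiv:1509.05370.

[2] R. Kenyon, C. Radin, K. Ren and L. Sadun, *Multipodal structure and phase transitions in large constrained graphs*, J. Stat. Phys. 168 (2017), 233–258.

[3] J. Neeman, C. Radin and L. Sadun, *Typical large graphs with given edge and triangle densities*, Probab. Theory Related Fields 186 (2023), 1167–1223.

[4] S. Lim, S. Im, T. Kim, K. Nam and H. Yang, *Bipodal optimizers in the upper-tail variational problem for regular subgraph densities*, arXiv:2609.15222 (2026).

[5] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[6] D. M. Topkis, *Minimizing a submodular function on a lattice*, Oper. Res. 26 (1978), 305–321.
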